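\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Products and negative curvature, via midpoints]
      {Fundamental classes of negatively curved manifolds
       and products:\\ a proof via midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of L\"oh, no product of manifolds maps with non-zero
  degree to a closed manifold of negative curvature. We give a short
  proof that consists of one minimisation and one geodesic homotopy.
  It uses neither simplicial volume nor Preissmann's theorems, and it
  shows that every map from a product can be deformed so as to pass
  through one of the factors or through a circle.
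\end{abstract}

\maketitle

\section{Introduction}

\noindent
Which homology classes can be assembled from manifolds of smaller
dimension by taking products? Gromov met this question in his study
of functorial semi-norms, and he expected that many classes of
geometric origin cannot be obtained in this way~\cite[5.36]{gromov}.

\begin{defi}
  The fundamental class of an oriented, closed, connected
  manifold~$M$ is \emph{representable by a product} if there are
  $r\geq 2$ oriented, closed, connected manifolds $S_1,\dots,S_r$ of
  positive dimension and a continuous map
  $f\colon S_1\times\dots\times S_r\longrightarrow M$ with
  \[ f_*[S_1\times\dots\times S_r]=k\cdot[M]
     \qquad\text{for some $k\in\Z\setminus\{0\}$.}
  \]
\end{defi}

Our aim is an elementary proof of the following result.

\begin{thm}[L\"oh~\cite{loeh}]\label{mainthm}
  If an oriented, closed, connected, smooth manifold~$M$ carries a
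  Riemannian metric of negative sectional curvature, then its
  fundamental class is not representable by a product.
\end{thm}

The idea is as follows. Two factors give two commuting groups of
isometries of the universal covering of~$M$. Take a point~$p$ that
the generators of the first group move as little as possible. Going
halfway from~$p$ to a translate of~$p$ under the second group would
make these displacements smaller still, unless all the points involved
are collinear. So either one of the groups is trivial, or both
preserve a line. In each case the map can be pushed along geodesics
to one that visibly has degree zero.

\subsection{Irrepresentability -- maps defined on products}

This argument does not refer to degrees, dimensions or orientations,
and so it proves more:

\begin{thm}\label{factorthm}
  Let $M$ be a closed, connected Riemannian manifold of negative
  sectional curvature, and let $S_1$ and $S_2$ be closed, connected
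  topological manifolds. Then every continuous map
  $f\colon S_1\times S_2\longrightarrow M$ is homotopic to a map that
  factors through~$S_1$, through~$S_2$, or through a circle.
\end{thm}

\subsection{Irrepresentability -- earlier proofs}

L\"oh derives Theorem~\ref{mainthm} from the positivity of the
simplicial volume, the mapping theorem in bounded cohomology, and the
structure of centralisers in word-hyperbolic groups. Her two
extensions of the theorem, which have group-theoretic hypotheses, are
not our subject here.

The simplest earlier proof that we know is due to
Kotschick~\cite{kotschick}; see also the joint
work~\cite{kotschickloeh}. He first uses the degree to pass to a
subgroup of finite index in~$\pi_1(M)$. He then quotes from
Preissmann's theory~\cite{preissmann} that every non-trivial deck
transformation has exactly one axis, and deduces that this subgroup is
cyclic if both factors have non-trivial image. This contradicts a
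further theorem of Preissmann, that the fundamental group of a closed
negatively curved manifold is not Abelian. The case of a factor with
trivial image is settled by classifying maps.

We keep L\"oh's starting point, the two commuting subgroups, and
Kotschick's distinction of cases. The rest is shortened in two ways.
First, the invariant line comes from a single minimisation over all
generators at once, so the existence and uniqueness of axes are not
needed. Second, we project onto this line instead of deriving a
contradiction from it. This removes the finite index argument, the
cyclicity argument and the non-commutativity of~$\pi_1(M)$, and the
same geodesic homotopy replaces the classifying maps. The only
geometry that we quote is the Cartan--Hadamard theorem and the
nearest-point projection onto a line.

The tools are classical. The midpoint inequality is
Busemann's~\cite{busemann}. The minimum is found by the usual
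compactness argument for displacement
functions~\cite[Proposition~II.6.10]{bh}. Our use of it is a discrete
analogue of Hartman's proof that harmonic maps into negatively curved
manifolds are unique in their homotopy class unless the image is a
point or a closed geodesic~\cite{hartman}.
Theorem~\ref{factorthm} can also be deduced from Preissmann's theory,
and is well known for tori; what we offer is the shorter route.

\subsection*{Organisation}

Section~\ref{derivesec} reduces Theorem~\ref{mainthm} to
Theorem~\ref{factorthm}, and Section~\ref{proofsec} proves the latter.

\section{Deriving irrepresentability}\label{derivesec}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
  Suppose that $f$ is a map as in the definition. Regarding
  $S_2\times\dots\times S_r$ as one factor, we may take~$r=2$. As
  $k\cdot[M]\neq0$, the number $n:=\dim M$ equals
  $\dim S_1+\dim S_2$. Hence $S_1$, $S_2$ and the circle all have
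  dimension less than~$n$, and their homology vanishes in degree~$n$.
  By Theorem~\ref{factorthm}, $f$ induces the zero map in degree~$n$,
  a contradiction.
\end{proof}

\begin{rem}
  The same reasoning applies in any degree and with any coefficients:
  no non-zero homology class of~$M$ is the image of the fundamental
  class of a non-trivial product.
\end{rem}

\section{Proof of Theorem~\ref{factorthm}}\label{proofsec}

\noindent
We fix notation, recall the geometry of the universal covering, find
the invariant line, and finally deform~$f$.

\subsection{Notation}

Let $M$, $S_1$, $S_2$ and $f$ be as in Theorem~\ref{factorthm}.

\begin{itemize}
  \item We write $X$ for the Riemannian universal covering of~$M$,
    $d$ for its distance function, and $\Gamma$ for the deck
    transformation group. This group acts freely, properly and
    cocompactly by isometries.
  \item We choose a lift
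    $F\colon\widetilde S_1\times\widetilde S_2\longrightarrow X$
    of~$f$ to the universal coverings. It is \emph{equivariant}, that
    is, $F(g\cdot s)=\varphi(g)\cdot F(s)$ for all $g$ and~$s$, where
    $\varphi\colon\pi_1(S_1)\times\pi_1(S_2)\longrightarrow\Gamma$ is
    the homomorphism induced by~$f$.
  \item The images of $\pi_1(S_1)$ and $\pi_1(S_2)$ under~$\varphi$
    are called $A$ and~$B$. Every element of~$A$ commutes with every
    element of~$B$, and $G:=AB$ is the image of~$\varphi$. Since $S_1$
    is a compact manifold, $A$ is finitely
    generated~\cite[Corollaries~A.8 and~A.9]{hatcher}.
\end{itemize}

\subsection{Lines and midpoints}

A \emph{line} is the image of a non-constant complete geodesic
in~$X$. We use two standard facts.

\begin{itemize}
  \item By the Cartan--Hadamard theorem~\cite[Chapter~7]{docarmo}, the
    exponential map of~$X$ at each point is a diffeomorphism. So any
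    two points are joined by a unique geodesic, which depends smoothly
    on them. Every line is isometric to~$\R$, and two distinct points
    lie on exactly one line.
  \item For a line~$L$, each point of~$X$ has a unique nearest point
    on~$L$, and the resulting map $P_L\colon X\longrightarrow L$ is
    continuous~\cite[Proposition~II.2.4]{bh}. By uniqueness, $P_L$
    commutes with the isometries that preserve~$L$.
\end{itemize}

Let $\mu(x,y)$ denote the midpoint of the geodesic from $x$ to~$y$.
Strict negativity of the curvature enters only through the next
lemma, whose standard proof we include.

\begin{lem}[midpoint inequality]\label{midlem}
  All $x,y,z\in X$ satisfy
  \[ d\bigl(\mu(x,y),\mu(x,z)\bigr)\leq\tfrac12\, d(y,z),
  \]
  and the inequality is strict unless $x$, $y$, $z$ lie on a line.
\end{lem}

\begin{proof}
  On a line we have equality. Otherwise, let
  $c\colon[0,1]\longrightarrow X$ be the geodesic from $y$ to~$z$, and
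  let $\sigma_s\colon[0,1]\longrightarrow X$ be the geodesic from $x$
  to~$c(s)$. For fixed~$s$, the Jacobi field $J=\partial_s\sigma_s$
  has $J(0)=0$ and $J(1)=c'(s)$. Its tangential part grows linearly.
  Its normal part~$N$ has $N(1)\neq0$, because $x$ is not on the line
  through $y$ and~$z$. As there are no conjugate points, $N$ has no
  zeros in~$(0,1]$, and there the Jacobi equation gives
  $|N|''\geq-\sec(\sigma_s',N)\,|\sigma_s'|^2\,|N|>0$. Thus
  $|N(\frac12)|<\frac12|N(1)|$, and so
  $|J(\frac12)|<\frac12|c'(s)|$. Hence the curve
  $s\mapsto\sigma_s(\frac12)$, which joins the two midpoints, is
  shorter than~$\frac12 d(y,z)$.
\end{proof}

\subsection{The scene in the universal covering}\label{scenesec}

Suppose in this subsection that $A$ and $B$ are both non-trivial.
Choose generators $a_1,\dots,a_\ell\neq1$ of~$A$, and put
\[ D(x):=\sum_{i=1}^{\ell}d(x,a_ix)\qquad\text{for $x\in X$.}
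\]

\begin{enumerate}
  \item\label{minitem}
    \emph{The function~$D$ attains its minimum at some point~$p$.}
    \begin{proof}
      Write a minimising sequence as~$(g_jy_j)_j$, with
      $g_j\in\Gamma$ and all~$y_j$ in one compact set. The
      elements~$g_j^{-1}a_ig_j$ move~$y_j$ by a bounded amount, so by
      properness they range over a finite set. After passing to a
      subsequence, they do not depend on~$j$, and $(y_j)_j$ converges
      to a point~$y$. Then $D(g_1y_j)=D(g_jy_j)$ for all~$j$, and we
      can take $p:=g_1y$.
    \end{proof}
  \item\label{collitem}
    \emph{For every~$i$ and every~$b\in B$, the points $p$, $a_ip$,
      $bp$ lie on a line.}
    \begin{proof}
      Let $m:=\mu(p,bp)$. For $a\in A$ let $w:=\mu(ap,bp)$, and note
      that $am=\mu(ap,abp)$. Lemma~\ref{midlem}, applied with $x=bp$
      and with $x=ap$, gives
      \begin{align*}
        d(m,w)  &\leq\tfrac12\,d(p,ap),\\
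        d(w,am) &\leq\tfrac12\,d(bp,abp)=\tfrac12\,d(p,ap),
      \end{align*}
      where the last step uses~$ab=ba$. Therefore
      $d(m,am)\leq d(p,ap)$, and this is strict unless $p$, $ap$, $bp$
      lie on a line. Since $D(m)\geq D(p)$, it is strict for none of
      $a_1,\dots,a_\ell$.
    \end{proof}
  \item\label{lineitem}
    \emph{The line~$L$ through $p$ and~$a_1p$ is preserved by~$G$.}
    \begin{proof}
      Fix $b\in B\setminus\{1\}$. The action is free, so $a_1p\neq p$
      and $bp\neq p$. By part~\ref{collitem}, $L$ contains the
      orbit~$Bp$. In particular, $L$ is the line through $p$
      and~$bp$, and an isometry preserves~$L$ as soon as it maps these
      two points into~$L$. All elements of~$B$ do so. So does
      each~$a_i$: we have $a_ip\in L$ by part~\ref{collitem}, and then
      $a_ibp=ba_ip\in bL=L$.
    \end{proof}
\end{enumerate}

\subsection{Deforming the map}

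\begin{proof}[Proof of Theorem~\ref{factorthm}]
  Any continuous equivariant map
  $F'\colon\widetilde S_1\times\widetilde S_2\longrightarrow X$
  induces a map $f'\colon S_1\times S_2\longrightarrow M$ homotopic
  to~$f$. Indeed, moving at constant speed along the geodesic from
  $F(s)$ to~$F'(s)$ is an equivariant homotopy, which descends to the
  quotients. It remains to choose~$F'$.

  If $A$ is trivial, fix $o\in\widetilde S_1$ and set
  $F'(s_1,s_2):=F(o,s_2)$. This map is equivariant because $\varphi$
  is trivial on~$\pi_1(S_1)$, and $f'$ factors through~$S_2$. If $B$
  is trivial, we get a factorisation through~$S_1$ in the same way.

  Otherwise, take the $G$-invariant line~$L$ of
  Section~\ref{scenesec} and set $F':=P_L\circ F$. This map is
  equivariant, and $f'$ factors through~$L/G$. The non-trivial
  group~$G$ acts freely and properly on~$L\cong\R$, so $L/G$ is a
  circle.
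\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} M.R.~Bridson, A.~Haefliger.
  \emph{Metric Spaces of Non-positive Curvature}. Grundlehren der
  Mathematischen Wissenschaften, 319, Springer, 1999.

\bibitem{busemann} H.~Busemann. Spaces with non-positive curvature.
  \emph{Acta Math.}, 80, pp.~259--310, 1948.

\bibitem{docarmo} M.P.~do~Carmo. \emph{Riemannian Geometry}.
  Birkh\"auser, 1992.

\bibitem{gromov} M.~Gromov. \emph{Metric Structures for Riemannian and
  Non-Riemannian Spaces}. Progress in Mathematics, 152, Birkh\"auser,
  1999.

\bibitem{hartman} P.~Hartman. On homotopic harmonic maps.
  \emph{Canad.\ J.\ Math.}, 19, pp.~673--687, 1967.

\bibitem{hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge
  University Press, 2002.

\bibitem{kotschick} D.~Kotschick. On homology classes not
  representable by products. Preprint, arXiv:0804.4426, 2008.

\bibitem{kotschickloeh} D.~Kotschick, C.~L\"oh. Fundamental classes
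  not representable by products. \emph{J.~London Math.\ Soc.~(2)}, 79,
  pp.~545--561, 2009.

\bibitem{loeh} C.~L\"oh. Fundamental classes of negatively curved
  manifolds cannot be represented by products of manifolds. Preprint,
  arXiv:0804.3242, 2008.

\bibitem{preissmann} A.~Preissmann. Quelques propri\'et\'es globales
  des espaces de Riemann. \emph{Comment.\ Math.\ Helv.}, 15,
  pp.~175--216, 1943.

\end{thebibliography}
\end{document}
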